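# Mutation of type D friezes from the Ptolemy relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia Elsener and Serhiyenko gave a formula for the change in every entry of a type D frieze under mutation. Their proof rests on the type A formula of Baur, Faber, Gratz, Serhiyenko and Todorov, which was proved using representation theory. We give a short, self-contained proof of both formulas. The Ptolemy relation expresses a frieze entry as a sum of four terms in which only two coefficients can change under a flip.

## 1. Introduction

**Previous results.** Baur, Faber, Gratz, Serhiyenko and Todorov [BFGST, Theorem 6.12] determined how a Conway–Coxeter frieze changes when a diagonal of its triangulation is flipped. They divide the frieze into four regions and express the change of an entry through other entries, called its projections. Their proof uses cluster categories and counts submodules of string modules.

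Garcia Elsener and Serhiyenko [GES, Theorem 4.23] proved the analogous theorem, with five regions, for the type D friezes of triangulations of a once-punctured disk. They cut and double the disk, analyse the resulting pattern and its rays in eight lemmas, and apply the theorem of [BFGST]. I know of no other proof of either theorem.

**What is new.** We prove all five cases of the theorem of [GES] (Theorem 2 below), for every triangulation and every flip, without using any result of [GES] or [BFGST]. There are two simplifications.

1. A single identity, (4) below, gives the whole type A formula. It replaces the representation theory.
2. A flip in the punctured disk is a pair of commuting flips in the doubled polygon. Outside the fifth region, one of the two cannot affect the entry in question, and we perform that one last. This needs no case distinction at the puncture.

The proof occupies Sections 2 and 3. We describe regions and projections by the ends of chords, and Section 4 checks that this agrees with the definitions by rays in [GES]. Section 5 recovers the type D frieze itself and gives a direct rule for its last two rows.

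**Credit.** The doubled polygon, the statement of Theorem 2, and the use of a Ptolemy relation for its fifth case come from [GES]. Gluing friezes along a diagonal by Ptolemy relations is standard; see for example [CJ].

## 2. One flip in a polygon

### The Ptolemy relation

An *edge* of a triangulated polygon is a side of one of its triangles. A *chord* is any pair of vertices. The Conway–Coxeter frieze is a symmetric function $m$ on chords such that $m(x,x)=0$, $m=1$ on edges, and

$$m(x,y)\,m(u,v)=m(x,u)\,m(v,y)+m(x,v)\,m(u,y) \tag{1}$$

whenever $x,u,y,v$ are in weak cyclic order [Co, CC].

For completeness, here is the usual verification (compare [MOT]). Number the vertices $1,\dots,N$ and put $w_1=(1,0)$, $w_N=(0,1)$. Working inwards from the side $1N$, put $w_k=w_j+w_l$ for each triangle $j<k<l$. Then $m(j,k)=\det(w_j,w_k)$ is positive for $j<k$ and equals $1$ on edges. Equation (1) is the Plücker relation, and it includes the diamond rule. Applied to the triangles at a vertex in turn, it shows that the value of $m$ on the two neighbours of that vertex is the number of these triangles. So $m$ is the frieze of the triangulation.

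When $uv$ is an edge, (1) expresses the values across $uv$ through the values on its two sides. Induction on the number of triangles therefore gives:

**Locality.** *On a subpolygon bounded by edges, $m$ depends only on the triangulation of that subpolygon.*

### Types and projections

Let $a$ be a diagonal of the triangulation, $Q$ the quadrilateral formed by its two triangles, and $a'$ the other diagonal of $Q$. The four corners of $Q$ divide the boundary of the polygon into four closed intervals, which we call *sectors*. Each sector has one end on $a$ and one end on $a'$. A chord $xy$ has

- *type X* if $x,y$ are interior to two sectors that meet at an end of $a$;
- *type Y* if $x,y$ are interior to two sectors that meet at an end of $a'$;
- *type Z* if $x,y$ lie in opposite sectors;
- *type F* otherwise.

A chord of type F has both ends in one sector. Indeed, if $x,y$ lie in adjacent sectors and one of them is a corner, then they lie in a common sector or in opposite ones.

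The *projections* of $xy$ are the values of $m$ obtained by sliding one end of the chord to a corner.

- **Types X and Y.** Name the ends so that the sector of $y$ follows that of $x$ counterclockwise. Sliding $y$ counterclockwise to the next two corners gives $\rho_1^+,\rho_2^+$. Sliding $x$ clockwise to the next two corners gives $\rho_1^-,\rho_2^-$.
- **Type Z.** Fix opposite sectors containing $x$ and $y$. Sliding $y$ to the end of its sector on $a$ gives $\rho_{\rm p}^\downarrow$, and sliding it to the end on $a'$ gives $\rho_{\rm s}^\uparrow$. Doing the same with $x$ gives $\rho_{\rm p}^\uparrow$ and $\rho_{\rm s}^\downarrow$. Exchanging $x$ and $y$ exchanges the arrows, which does not affect the formula below.

**Proposition 1** (the formula of [BFGST]). *Let $m^\circ$ be the frieze after flipping $a$ to $a'$. Then*

$$
m(x,y)-m^\circ(x,y)=
\begin{cases}
(\rho_1^+-\rho_2^+)(\rho_1^--\rho_2^-)&\text{in type X},\\
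-(\rho_2^+-2\rho_1^+)(\rho_2^--2\rho_1^-)&\text{in type Y},\\
\rho_{\rm s}^\downarrow\rho_{\rm p}^\downarrow+\rho_{\rm s}^\uparrow\rho_{\rm p}^\uparrow-3\rho_{\rm p}^\downarrow\rho_{\rm p}^\uparrow&\text{in type Z},\\
0&\text{in type F}.
\end{cases}
$$

*Proof.* By locality, $m=m^\circ$ on every chord with both ends in one sector. This settles type F. The sides of $Q$ have value $1$ in both friezes, so (1) gives

$$m(a)=m^\circ(a')=1,\qquad m(a')=m^\circ(a)=2. \tag{2}$$

Let $x$ lie in a sector with ends $u\in a$ and $u'\in a'$. Put $\alpha_x=m(x,u)$ and $\beta_x=m(x,u')$. Relation (1) for the edge $uu'$ says that

$$m(x,z)=\alpha_x\,m(u',z)+\beta_x\,m(u,z) \tag{3}$$

for every $z$ in another sector. Let $y$ lie in another sector, with ends $v\in a$ and $v'\in a'$, and define $\alpha_y,\beta_y$ likewise. Apply (3) first to $x$ and then to $y$. Since $u'v$ and $uv'$ are sides of $Q$, we get

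$$\boxed{\,m(x,y)=\alpha_x\alpha_y\,m(u',v')+\beta_x\beta_y\,m(u,v)+\alpha_x\beta_y+\beta_x\alpha_y.\,} \tag{4}$$

The same identity holds for $m^\circ$, with the same $\alpha$'s and $\beta$'s by locality. Either $u=v$ or $uv=a$, and either $u'=v'$ or $u'v'=a'$. Subtracting and using (2), we find

$$
m(x,y)-m^\circ(x,y)=
\begin{cases}
\alpha_x\alpha_y&\text{in type X }(u=v,\ u'\ne v'),\\
-\beta_x\beta_y&\text{in type Y }(u\ne v,\ u'=v'),\\
\alpha_x\alpha_y-\beta_x\beta_y&\text{in type Z }(u\ne v,\ u'\ne v').
\end{cases} \tag{5}
$$

It remains to change variables. Let $P_x$ and $S_x$ be the values of $m$ from $x$ to the corners opposite $u$ and $u'$, respectively. By (2) and (3), $P_x=\alpha_x+\beta_x$ and $S_x=2\alpha_x+\beta_x$. Thus

$$\alpha_x=S_x-P_x,\qquad \beta_x=2P_x-S_x,$$

and similarly for $y$. By the definition of the projections, $(P_x,S_x,P_y,S_y)$ equals

$$(\rho_2^+,\rho_1^+,\rho_2^-,\rho_1^-),\qquad (\rho_1^+,\rho_2^+,\rho_1^-,\rho_2^-),\qquad (\rho_{\rm p}^\downarrow,\rho_{\rm s}^\uparrow,\rho_{\rm p}^\uparrow,\rho_{\rm s}^\downarrow)$$

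in types X, Y and Z, respectively. Substitution in (5) gives the three formulas. For type Z we use

$$(S_x-P_x)(S_y-P_y)-(2P_x-S_x)(2P_y-S_y)=S_yP_x+S_xP_y-3P_xP_y.\qquad\square$$

## 3. The type D theorem

Let $T$ be an ideal triangulation of a disk with $n$ boundary vertices and one puncture $p$. Self-folded triangles are allowed. Let $T'$ be obtained by flipping an arc $a$, and choose an arc $i\ne a$ of $T$ ending at $p$. Such an arc exists: if only one arc ends at $p$, it is the radius of a self-folded triangle and cannot be flipped.

### The pattern

Cutting along $i$ gives a triangulated polygon with vertices $p,0,\dots,n$. Gluing two copies along $i$ gives a triangulation $\tilde T$ of a polygon with vertices

$$p,0,1,\dots,2n$$

in counterclockwise order. The two copies share the edge $pn$. Write $\hat x=x+n$ and $\hat p=p$ for the translation from the first copy to the second. Write $[x,y]$ for the counterclockwise interval of vertices from $x$ to $y$.

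The same construction applied to $T'$ gives $\tilde T$ with the two diagonals $a$ and $\hat a$ flipped. These flips take place on opposite sides of $pn$, so they commute. Let $m$ be the frieze of $\tilde T$, and $m'$ the frieze after both flips. By locality, $m(\hat x,\hat y)=m(x,y)$ for $x,y\in[p,n]$, and likewise for $m'$.

The pattern $\mathfrak G_T$ of [GES] consists of the values of $m$ at the following positions:

$$
\begin{aligned}
\mathcal A&=\{(x,y):0\le x\le y\le n\},&
\hat{\mathcal A}&=\{(\hat x,\hat y):0\le x\le y\le n\},\\
\mathcal B&=\{(x,\hat y):0<y\le x<n\},&
\mathcal R&=\{(p,x)\equiv(\hat x,p):0\le x\le n\}.
\end{aligned}
$$

Here we include in $\mathcal R$ the entries $1$ at its two ends. The pattern $\mathfrak G_{T'}$ consists of the values of $m'$ at the same positions.

### Regions and projections

Let $Q$ and $\hat Q$ be the quadrilaterals of $a$ and $\hat a$. Let $\ell$ and $h$ be the least and greatest corners of $Q$ other than $p$. Call a position *left* if both its ends lie in $[p,\hat\ell]$, and *right* if both lie in $[h,p]$. The positions that are neither form the region

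$$\mathcal I=\{(x,\hat y):\ell<y\le x<h\}\subseteq\mathcal B.$$

Give a left position its type and projections with respect to $a$, and a right position those with respect to $\hat a$. If a position is both, either choice may be used. The positions of types X, Y, Z and F form the regions $\mathcal X_D$, $\mathcal Y_D$, $\overline{\mathcal Z}_D$ and $\mathcal F_D$.

For $(x,\hat y)\in\mathcal B$, put

$$\rho_R^+=m(p,x),\quad \rho_A^+=m(n,\hat y),\quad \rho_R^-=m(\hat y,p),\quad \rho_A^-=m(x,n).$$

These four positions lie outside $\mathcal I$. A prime on a projection denotes the value of $m'$ at the same position.

**Theorem 2** (the main theorem of [GES]). *Put $\delta_a=m-m'$. Then:*

1. *On $\mathcal X_D$, $\ \delta_a=(\rho_1^+-\rho_2^+)(\rho_1^--\rho_2^-)$.*
2. *On $\mathcal Y_D$, $\ \delta_a=-(\rho_2^+-2\rho_1^+)(\rho_2^--2\rho_1^-)$.*
3. *On $\overline{\mathcal Z}_D$, $\ \delta_a=\rho_{\rm s}^\downarrow\rho_{\rm p}^\downarrow+\rho_{\rm s}^\uparrow\rho_{\rm p}^\uparrow-3\rho_{\rm p}^\downarrow\rho_{\rm p}^\uparrow$.*
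4. *On $\mathcal F_D$, $\ \delta_a=0$.*
5. *On $\mathcal I$, and indeed on all of $\mathcal B$, $\ m'=(\rho_R^+)'(\rho_A^+)'+(\rho_R^-)'(\rho_A^-)'$.*

*Proof.* For a left position, flip $a$ first and $\hat a$ second. The interval $[p,\hat\ell]$ lies in one sector of $\hat Q$, so by locality the second flip does not change the entry. The change under the first flip is given by Proposition 1, with projections taken in the original frieze $m$.

For a right position, flip $\hat a$ first and $a$ second. The same argument applies, because $[h,p]$ lies in one sector of $Q$. This proves statements 1–4.

Statement 5 is relation (1) for $m'$ and the edge $pn$:

$$m'(x,\hat y)=m'(p,x)\,m'(n,\hat y)+m'(\hat y,p)\,m'(x,n).\qquad\square$$

## 4. Agreement with the definitions by rays

In [GES, §§4.2–4.4], regions and projections are defined by drawing rays in $\mathfrak G_T$. We translate these definitions into coordinates, to confirm that Theorem 2 is the theorem stated there.

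A sectional path fixes one end of a chord and moves the other counterclockwise. A rectangle in the pattern is therefore a product of two intervals of vertices. The entries called $1_a$ and $2_a$ sit at the chords $a$ and $a'$. The entries $1_b,1_c,1_d,1_e$ sit at the sides of $Q$, and likewise with hats. The rays that bound the regions are pieces of sectional paths whose fixed end is a corner.

**Regions.** In Case 1 of [GES], the corners of $Q$ are $\ell=q_1<q_2<q_3<q_4=h$. The five rectangles of $\overline{\mathcal Z}_D$, in the order listed there, are

$$
\begin{gathered}
{}[q_4,\hat q_1]\times[\hat q_2,\hat q_3],\qquad
[\hat q_1,\hat q_2]\times[\hat q_3,\hat q_4],\\
\bigl([\hat q_2,\hat q_3]\times[\hat q_4,p]\bigr)\cup\bigl([p,q_1]\times[q_2,q_3]\bigr),\\
[q_1,q_2]\times[q_3,q_4],\qquad
[q_2,q_3]\times[q_4,\hat q_1].
\end{gathered}
$$

The two parts of the third rectangle are glued along $\mathcal R$. In Case 2, the corners are $p$ and $\ell=q_1<q_2<q_3=h$, and the four rectangles are

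$$[q_3,\hat q_1]\times[\hat q_2,\hat q_3],\quad
[\hat q_1,\hat q_2]\times[\hat q_3,p],\quad
[p,q_1]\times[q_2,q_3],\quad
[q_1,q_2]\times[q_3,\hat q_1].$$

In both cases these are our positions of type Z. The triangle $\mathcal I$ has vertices $(\ell,\hat\ell)$, $(h,\hat\ell)$ and $(h,\hat h)$, and excludes its two bounding rays, as ours does.

In the same way, the rectangles of $\mathcal X_D$ and $\mathcal Y_D$ are products of interiors of adjacent sectors, restricted to left positions for $Q$ and to right positions for $\hat Q$. For example, when $a=q_2q_4$ in Case 1, the rectangle $\{1_d,0_x,i_e,i_a\}$ of $\mathcal X_D$ is $q_3<x<q_4<y\le\hat q_1$. Its side $y=\hat q_1$ borders $\mathcal I$ and is included by the convention of [GES]. In both descriptions, $\mathcal F_D$ is the complement of the other regions.

**Projections.** For $0<x<n$, the maximal sectional paths with fixed end $x$ or $\hat x$ are

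$$
\begin{aligned}
L_x&:\ (x,x)\to\cdots\to(x,\hat x),\\
M_x&:\ (x,\hat x)\to\cdots\to(\hat x,\hat x),\\
N_x&:\ (\hat x,\hat x)\to\cdots\to(\hat x,p)\equiv(p,x)\to\cdots\to(x,x).
\end{aligned}
$$

The auxiliary paths of [GES] are thus $\overleftarrow{L_x}=\overrightarrow{M_x}=N_x$. Up to translation, which preserves values, $N_x$ runs counterclockwise through all the chords from $x$ in the first copy.

The projections in statements 1–3 are defined in [GES] as crossings with $\partial\mathcal Z$, the set of rays that bound $\mathcal Z_D$ but not $\mathcal I$. Consider a path whose fixed end is interior to a sector. Let $f,g$ be the two corners outside that sector, in counterclockwise order from the fixed end. By the lists above, the path crosses $\partial\mathcal Z$ when its moving end reaches $f$ or $g$, up to translation. These crossings are the endpoints of our slides. In $\mathcal X_D$ and $\mathcal Y_D$, the paths called $\gamma^\pm$ are the two slides away from the common corner.

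Some crossings may be missing because the path runs into $\mathcal I$.

- A forward slide along $L_x$ may miss $g$, or both $f$ and $g$. Then [GES] use the last crossing of $N_x$, or its last two. These are copies of $xg$, or of $xf$ and $xg$.
- A backward slide along $M_x$ may miss $f$, or both $g$ and $f$. Then [GES] use the first crossing of $N_x$, or its second and first. These are copies of $xf$, or of $xg$ and $xf$.

So the supplementary rules give exactly the missing values of our slides. For an entry on the boundary of a rectangle of $\overline{\mathcal Z}_D$, one projects onto the sides of that rectangle in the same way.

Finally, $(x,\hat y)\in\mathcal B$ lies on $L_x$ and $M_y$. The paths $N_x$ and $N_y$ meet $\mathcal R$ at $(p,x)$ and $(\hat y,p)$. The first position of $M_y$ in $\hat{\mathcal A}$ is $(n,\hat y)$, and the last position of $L_x$ in $\mathcal A$ is $(x,n)$. These give $\rho_R^+,\rho_R^-,\rho_A^+,\rho_A^-$ as we defined them.

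## 5. Reading off the type D frieze

Theorem 2, like the original, concerns the pattern $\mathfrak G_T$. To keep the account self-contained, we also recover from it the type D frieze $\mathfrak F_T$ of [BM]. Identity (6) below is a form of a familiar type D exchange relation [FZ].

Put $r_x=m(p,x)$, so that $r_0=r_n=1$. Let $d$ be the number of arcs of $T$ at the puncture. In the first copy, $p$ has neighbours $0$ and $n$ and lies in $d$ triangles. Hence $m(0,n)=d$.

**Proposition 3.** *For $0\le y\le x\le n$,*

$$m(x,\hat y)=d\,r_xr_y-m(y,x). \tag{6}$$

*The first $n$ rows of $\mathfrak F_T$ are the periodic extensions of $(m(x,x+k))_{0\le x<n}$, for $k=0,\dots,n-1$. In the column of $(x,\hat x)$, the last two rows contain $r_x$ and $d\,r_x$, in an order that alternates from column to column.*

*Proof.* Three instances of (1), with translation invariance, give

$$
\begin{aligned}
m(x,\hat y)&=r_x\,m(0,y)+r_y\,m(x,n),\\
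r_y\,m(0,x)&=r_x\,m(0,y)+m(y,x),\\
d\,r_x&=m(0,x)+m(x,n).
\end{aligned}
$$

The first two give $m(x,\hat y)+m(y,x)=r_y\bigl(m(0,x)+m(x,n)\bigr)$, and the third then gives (6). In particular,

$$r_x\cdot d\,r_x=m(x,\hat x),\qquad r_x\cdot d\,r_{x+1}-m(x+1,\hat x)=1.$$

Together with the diamond rule for $m$, these show that the stated array satisfies the defining relations of a type D frieze. It has the quiddity sequence of $T$, and the entry $r_0=1$ at the arc $i$.

These data determine $\mathfrak F_T$ up to exchanging the last two rows. Indeed, the quiddity sequence determines the first $n$ rows and the column products of the last two. The entry $1$ fixes the two factors in one column, and the frieze relations then fix all the other columns. $\square$

Let $d'$ be the number of arcs of $T'$ at the puncture. It equals $d-1$ if $a$ ends at $p$, $d+1$ if $a'$ does, and $d$ otherwise. By Proposition 3, the last two rows mutate by

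$$(r_x,\ d\,r_x)\longmapsto(r'_x,\ d'r'_x),\qquad r'_x=r_x-\delta_a(p,x).$$

This takes one application of statements 1–4 of Theorem 2, with no division and no use of $\mathcal I$. On $\mathcal I$ itself, (6) gives the alternative formula

$$m'(x,\hat y)=d'r'_xr'_y-m'(y,x).$$

As a check, in the $D_9$ example of [GES, §4.5] we have $d=d'=3$. The pair $(3,9)$ in the last two rows becomes $(2,6)$, and the entry $104=3\cdot7\cdot5-1$ becomes $119=3\cdot8\cdot5-1$.
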